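# A short proof of Neretin's correspondence between Gauss–Berezin operators and Lagrangian super-relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that Gauss–Berezin operators correspond to contractive Lagrangian super-linear relations, and that products of operators correspond to products of transversal relations. His proof rests on the separate theories of bosonic and fermionic Gaussian operators. We give a short proof that uses neither theory and never computes the kernel of a product.

## 1. Known results and what is new

The theorem is due to Neretin [N, Theorems 9.3 and 9.4]. Its bosonic case goes back to Howe [H] and Nazarov–Neretin–Olshanski [NNO], and its fermionic case to Neretin; see the books [N96, N11]. A basic fermionic special case is Chevalley's criterion: two pure spinors pair nontrivially exactly when their Lagrangian subspaces are transverse [C, III.2.4]. The sequel [N26] treats infinitely many variables and proves a product law for a semigroup of superannuli. I know of no proof of the full finite-dimensional theorem other than the one in [N].

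That proof quotes its hardest steps from the bosonic and fermionic theories. The contribution of this paper is a proof that does without them.

| Quoted in [N] | Used here instead |
|---|---|
| Olshanski's boundedness theorem and the invariance of the Schwartz–Fock space (Theorems 3.4, 3.11) | One pointwise inequality (Lemma 1) |
| The bosonic product formula and the fermionic vanishing criterion (Theorems 3.5, 2.16) | One reordering argument for both kinds of variables (§5, Steps 1 and 2) |

We also prove a slightly stronger uniqueness statement, with no hypothesis on kernels or parity. It therefore applies to a product of operators without further checking. All the linear algebra needed in the proof is included.

Beyond elementary analysis, the proof uses one fact. If $H$ is a complex symmetric matrix with positive definite real part, then [Hö, §7.6]

$$\int_{\mathbb R^n}e^{-\frac12 sHs^\top}ds=(2\pi)^{n/2}(\det H)^{-1/2}\neq0. \tag{1}$$

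Three ideas are kept from [N]: describing an operator by intertwining equations, changing charts by reflections, and deducing the product law from uniqueness. Reordering is the easy half of the Poincaré–Birkhoff–Witt theorem, familiar from the theory of pure spinors [M, §3]. Estimating a kernel against the Fock weights is a standard technique; see for example [S, §5].

## 2. Statement

The setting is that of [N]; §6 matches the conventions. We write $\epsilon(\cdot)$ for parity.

**Scalars.** Let $\mathcal A$ be the complex Grassmann algebra of polynomials in generators $\mathfrak a_1,\mathfrak a_2,\dots$. The *body* of an object, denoted by a superscript $\circ$, is its reduction modulo the $\mathfrak a_j$. A square matrix over $\mathcal A$ with invertible body is invertible, by a finite geometric series. Hence:

> $(*)$ In a free $\mathcal A$-module of finite rank, vectors whose bodies form a basis themselves form a basis.

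**Functions.** Let $du$ be Lebesgue measure on $\mathbb C^p$ divided by $\pi^p$, and let $\langle u\rangle=(1+|u|^2)^{1/2}$. The Schwartz–Fock space $\mathcal S_p$ consists of the entire functions for which all the norms

$$\|f\|_N^2=\int|f(u)|^2\langle u\rangle^{2N}e^{-|u|^2}du,\qquad N=0,1,2,\dots$$

are finite. Polar coordinates show that monomials are orthogonal for every $N$, and that $\|u^\alpha\|_N^2\asymp\alpha!\,(1+|\alpha|)^N$. So polynomials are dense, and $u_i$ and $\partial_{u_i}$ act continuously.

Let $x=(u,\eta)$ consist of $p$ complex and $q$ odd variables. Odd variables anticommute with each other and with the $\mathfrak a_j$. The *Fock–Berezin space* $\mathcal F_x=\mathcal S_p\otimes\mathcal A[\eta]$ is a direct sum of copies of $\mathcal S_p$, with the direct sum topology. Similarly, $y=(z,\xi)$ consists of $r$ complex and $s$ odd variables.

An operator is *linear* if it is additive and commutes, without signs, with left multiplication by $\mathcal A$. Let $\sigma$ be the automorphism that sends each $\mathfrak a_j$ to $-\mathfrak a_j$ and fixes all the variables.

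**Operators.** A kernel $K(y,\bar x)$ defines the integral operator

$$T_Kf(y)=\int K(y,\bar x)f(x)\,d\gamma(x),\qquad d\gamma=e^{-|u|^2-\eta\bar\eta^\top}du\,d\bar\eta\,d\eta .$$

The normalization is such that $\int g(\bar x)f(x)\,d\gamma=(g(\partial_x)f)(0)$ for polynomials $f,g$. All derivatives are left derivatives.

Let $\Phi(y,\bar x)$ be an even quadratic form with coefficients in $\mathcal A$. Setting the odd variables and the $\mathfrak a_j$ to zero leaves a complex quadratic form

$$\varphi(z,\bar u)=\tfrac12(z\ \ \bar u)\,G\,(z\ \ \bar u)^\top,\qquad G=G^\top=\begin{pmatrix}A&B\\B^\top&C\end{pmatrix}.$$

Call $\Phi$ *admissible* if it satisfies Olshanski's conditions $\|G\|\le1$, $\|A\|<1$, $\|C\|<1$.

For an odd variable $\theta$, put $D_\theta=\theta+\partial_\theta$. A *Gauss–Berezin operator* is an operator

$$\lambda\,D_{\xi_{i_1}}\cdots D_{\xi_{i_k}}\;T_{e^\Phi}\;D_{\eta_{j_1}}\cdots D_{\eta_{j_l}}\;\sigma^{k+l}, \tag{2}$$

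where $\Phi$ is admissible and $\lambda\in\mathcal A$ is even and invertible.

**Relations.** Let $V_x$ be the free left $\mathcal A$-module spanned by the operators $x_i$ and $\partial_{x_i}$. Its orthosymplectic form is the supercommutator $[v,v']\in\mathcal A$. The body $V_x^\circ$ is the sum of a bosonic (even) and a fermionic (odd) part. On the bosonic part put

$$M(a\cdot\partial_u+b\cdot u)=|a|^2-|b|^2 .$$

Equip $V_x\oplus V_y$ with the form $[w,w']-[v,v']$ on pairs $(v,w)$, $(v',w')$. A *Lagrangian relation* $P:V_x\rightrightarrows V_y$ is an isotropic submodule generated by $p+q+r+s$ homogeneous vectors with linearly independent bodies. Its body $P^\circ$ is then graded and is its own orthogonal complement.

The relation is *contractive* if $M(v)\le M(w)$ for all bosonic $(v,w)\in P^\circ$, with strict inequality when exactly one of $v,w$ is zero.

Let $X\subset V_x\oplus V_y$ be spanned by the vectors $(\partial_{x_j},0)$ and $(0,y_i)$. Put

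$$d(P)=\dim(P^\circ\cap X^\circ).$$

The parity of $d(P)$ distinguishes the even and odd components of the Lagrangian Grassmannian.

Given $P:V_1\rightrightarrows V_2$ and $Q:V_2\rightrightarrows V_3$, the product $QP$ consists of the pairs $(v_1,v_3)$ such that $(v_1,v_2)\in P$ and $(v_2,v_3)\in Q$ for some $v_2$. The relations are *transversal* if

$$\operatorname{im}P^\circ+\operatorname{dom}Q^\circ=V_2^\circ,\qquad \operatorname{indef}P^\circ\cap\ker Q^\circ=0. \tag{3}$$

Here dom and im are the projections of a relation to its source and target, while ker and indef are its intersections with them.

The two conditions in (3) are equivalent. Indeed, $w\perp\operatorname{im}P^\circ$ means $(0,w)\perp P^\circ$, that is, $w\in\operatorname{indef}P^\circ$. Likewise $(\operatorname{dom}Q^\circ)^\perp=\ker Q^\circ$.

Finally, for a linear operator $T:\mathcal F_x\to\mathcal F_y$ put

$$\operatorname{Rel}T=\{(v,w)\in V_x\oplus V_y:\ wT=Tv\}.$$

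**Theorem A.** *Let $P:V_x\rightrightarrows V_y$ be a contractive Lagrangian relation, and let $d=d(P)$.*

1. *There is a Gauss–Berezin operator $\mathfrak B(P):\mathcal F_x\to\mathcal F_y$ with $\operatorname{Rel}\mathfrak B(P)=P$. It is linear and continuous, and $\mathfrak B(P)\sigma^d$ is an integral operator whose kernel has parity $d$.*
2. *Every continuous linear $T$ with $P\subset\operatorname{Rel}T$ is given by $Tf=(\mathfrak B(P)f)\lambda$ for a unique $\lambda\in\mathcal A$. If $T\sigma^d$ has a kernel of parity $d$, then $\lambda$ is even, so $T=\lambda\mathfrak B(P)$.*
3. *The map $P\mapsto\mathfrak B(P)$ is a bijection from contractive Lagrangian relations to Gauss–Berezin operators taken up to even invertible factors.*

**Theorem B.** *Let $P:V_1\rightrightarrows V_2$ and $Q:V_2\rightrightarrows V_3$ be contractive Lagrangian relations. If they are transversal, then $QP$ is a contractive Lagrangian relation and*

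$$\mathfrak B(Q)\mathfrak B(P)=\lambda\,\mathfrak B(QP)$$

*with $\lambda\in\mathcal A$ even and invertible. Otherwise $(\mathfrak B(Q)\mathfrak B(P))^\circ=0$.*

## 3. Gaussian kernels

**Lemma 1.** *If $\Phi$ is admissible and $K$ is a polynomial times $e^\Phi$, then $T_K$ maps $\mathcal F_x$ continuously to $\mathcal F_y$.*

*Proof.* The difference $\Phi-\varphi$ is nilpotent. Taking components, we may therefore assume that $K=k(z,\bar u)e^\varphi$, where $k$ is a complex polynomial of some degree $m$. Consider the real quadratic form

$$\rho(z,u)=\tfrac12(|z|^2+|u|^2)-\operatorname{Re}\varphi(z,\bar u).$$

Since $\|G\|\le1$, we have $\rho\ge0$. Since $\|A\|<1$, we have $\rho(z,0)>0$ for $z\ne0$. Thus $\rho+|u|^2$ is positive definite, and so $\langle z\rangle^2\le c(1+\rho)\langle u\rangle^2$. It follows that, for every $N$,

$$\langle z\rangle^Ne^{-\rho}\le c_N\langle u\rangle^N .$$

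By this inequality and Cauchy–Schwarz,

$$\begin{aligned}
\langle z\rangle^Ne^{-|z|^2/2}|T_Kf(z)|
&\le\int\langle z\rangle^N|k|\,e^{-\rho}\,|f(u)|\,e^{-|u|^2/2}du\\
&\le c\int\langle u\rangle^{N+2m}|f(u)|\,e^{-|u|^2/2}du\ \le\ c'\|f\|_{N+2m+p+1}.
\end{aligned}$$

The integrand defining $T_Kf$ is dominated locally uniformly in $z$, so $T_Kf$ is entire. The estimate with $N+r+1$ in place of $N$ bounds $\|T_Kf\|_N$. ∎

For such $K$ and polynomial $f$, we have

$$T_Kf=\bigl(K(y,\partial_x)f\bigr)\big|_{x=0}. \tag{4}$$

To see this, integrate the Taylor series of $K$ over balls $|u|\le L$, where orthogonality leaves finitely many terms, and let $L\to\infty$. In particular, $T_K$ determines $K$, and $(T_{e^\Phi}1)(0)=1$.

Define a left $\mathcal A$-linear map $v\mapsto v^\dagger$ by

$$\partial_{x_i}^\dagger=\bar x_i,\qquad x_i^\dagger=(-1)^{\epsilon(x_i)}\partial_{\bar x_i}.$$

For $w\in V_y$, homogeneous $v\in V_x$ and homogeneous $K$, formula (4) gives

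$$wT_K=T_{wK},\qquad T_Kv=(-1)^{\epsilon(v)\epsilon(K)}\,T_{v^\dagger K}. \tag{5}$$

Only the case $v=x_i$ needs comment. Move $x_i$ to the left through $K(y,\partial_x)$. The term with $x_i$ in front vanishes at $x=0$, and the supercommutator is $(-1)^{\epsilon(x_i)(\epsilon(K)+1)}(\partial_{\bar x_i}K)(y,\partial_x)$. By Lemma 1, the identities (5) extend from polynomials to all of $\mathcal F_x$.

Write $t=(y,\bar x)$ and $\partial_i=\partial_{t_i}$. Checking on basis vectors gives $[v^\dagger,v'^\dagger]=-[v,v']$. Hence the map

$$(v,w)\mapsto w-v^\dagger$$

identifies $V_x\oplus V_y$ with $V_t$ and respects the forms. Under this identification, $X$ is the module of linear forms in $t$. Let $P_\Phi$ be the span of the operators $\partial_i-(\partial_i\Phi)$.

**Lemma 2.** *The Lagrangian relations with $d(P)=0$ are exactly the $P_\Phi$, where $\Phi$ is an even quadratic form. The relation $P_\Phi$ is contractive if and only if $\Phi$ is admissible. In that case $\operatorname{Rel}T_{e^\Phi}=P_\Phi$.*

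*Proof.* If $d(P)=0$, then $V_t=P\oplus X$ by $(*)$. So $P$ has a basis $\partial_i-\ell_i$, where $\ell_i\in X$ has parity $\epsilon(t_i)$. Such vectors span an isotropic module exactly when

$$\partial_i\ell_j=(-1)^{\epsilon(t_i)\epsilon(t_j)}\partial_j\ell_i .$$

This holds if $\ell_i=\partial_i\Phi$. Conversely, if it holds, then $\Phi=\frac12\sum t_i\ell_i$ satisfies

$$\partial_j\Phi=\tfrac12\ell_j+\tfrac12\sum_i t_i\partial_i\ell_j=\ell_j .$$

This proves the first claim.

The bosonic elements of $P_\Phi^\circ$ are indexed by rows $c=(a,b)\in\mathbb C^r\oplus\mathbb C^p$. With $cG=(a',b')$, they are

$$v=b'\cdot\partial_u-b\cdot u,\qquad w=a\cdot\partial_z-a'\cdot z .$$

Thus $M(w)-M(v)=|c|^2-|cG|^2$, and the weak inequality in the definition of contractivity means $\|G\|\le1$. Assume this.

We have $v=0$ exactly when $b=0$ and $aB=0$, and then $M(w)=|a|^2-|aA|^2$. Moreover, $|aA|=|a|$ already forces $aB=0$, because $\|G\|\le1$. So strictness for $v=0$, $w\ne0$ is equivalent to $\|A\|<1$. Symmetrically, strictness for $w=0$, $v\neq0$ is equivalent to $\|C\|<1$.

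Finally, by (5), $\operatorname{Rel}T_{e^\Phi}$ is the annihilator of $e^\Phi$ in $V_t=P_\Phi\oplus X$. The first summand kills $e^\Phi$, and no nonzero element of the second does. ∎

**Lemma 3.** *Let $T$ be continuous and linear, with $P_\Phi\subset\operatorname{Rel}T$ and $(T1)(0)=0$. Then $T=0$.*

*Proof.* Call $(\partial_y^\alpha Tx^\beta)(0)\in\mathcal A$ a *coefficient of $T$ of order* $|\alpha|+|\beta|$.

The $\mathcal A$-linear map $(v,w)\mapsto wT-Tv$ kills $P_\Phi$, which is a complement of $X$. Hence each of the operators $\partial_{y_i}T$ and $Tx_j$ is an $\mathcal A$-linear combination of the operators $y_kT$ and $T\partial_{x_l}$.

A coefficient of $T$ of order $n+1$ is a coefficient of order $n$ of some $\partial_{y_i}T$ or $Tx_j$. A coefficient of order $n$ of $y_kT$ or $T\partial_{x_l}$ is zero or a multiple of a coefficient of $T$ of order $n-1$. By induction, all coefficients of $T$ vanish. So $T$ kills the polynomials, which are dense. ∎

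## 4. Proof of Theorem A

For an odd variable $\theta$, define the *reflection* $R_\theta=D_\theta\sigma$. It is a continuous odd involution. It is linear, because both factors anticommute with each $\mathfrak a_j$.

The operator $\sigma$ commutes with each $D_\theta$, and $\sigma T_{e^\Phi}=T_{e^{\sigma\Phi}}\sigma$. Since $\sigma$ preserves admissibility, the operators (2) are exactly the operators

$$\lambda\,R\,T_{e^\Phi}R',\qquad R,R'\text{ products of reflections}, \tag{6}$$

with $\Phi$ admissible and $\lambda$ even and invertible. They are linear, continuous and homogeneous, and they have nonzero body.

Conjugation by $R_\theta$ interchanges $\theta$ and $\partial_\theta$, negates the other odd basis vectors, and fixes the even ones. So reflections in the source and target act on $V_x\oplus V_y$, and they take contractive Lagrangian relations to contractive Lagrangian relations. Composing $T$ with a reflection transforms $\operatorname{Rel}T$ by that reflection.

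**Lemma 4.** *If $P$ is a contractive Lagrangian relation and $d(P)>0$, then some reflection lowers $d(P)$ by one.*

*Proof.* The form $M(w)-M(v)$ is negative definite on the bosonic part of $X^\circ$. So $P^\circ\cap X^\circ$ is purely fermionic. Choose a nonzero $h$ in it, and an odd variable $t_j$ that occurs in $h$.

The corresponding reflection interchanges $X^\circ$ with the space $X'$ obtained by replacing the basis vector $t_j$ with $\partial_j$. If $h'\in P^\circ\cap X'$, then $[h,h']=0$, so $\partial_j$ does not occur in $h'$. Therefore $P^\circ\cap X'$ is the hyperplane in $P^\circ\cap X^\circ$ on which the coefficient of $t_j$ vanishes. ∎

*Proof of part 1.* By Lemmas 4 and 2, a sequence of $d$ reflections takes $P$ to some $P_\Phi$ with $\Phi$ admissible. Undoing them gives an operator

$$\mathfrak B(P)=R\,T_{e^\Phi}R'$$

with relation $P$. Written in the form (2), it has $k+l=d$. By (5), $\mathfrak B(P)\sigma^d$ is an integral operator with a kernel of parity $d$.

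*Proof of part 2.* For the first assertion, compose with reflections to reduce to the case $P=P_\Phi$, $\mathfrak B(P)=T_{e^\Phi}$. Right multiplication by a constant is linear and commutes with $V_y$. So Lemma 3 applies to

$$f\mapsto Tf-(T_{e^\Phi}f)\lambda,\qquad \lambda=(T1)(0),$$

and this operator vanishes. Evaluating at $f=1$, $y=0$ shows that no other $\lambda$ works.

Now return to general $P$. The even and odd parts of $\lambda$ contribute operators of parities $d$ and $d+1$. So, by uniqueness, $\lambda$ is homogeneous if $T$ is, and $\lambda$ is even if $T$ has parity $d$. This proves part 2. Since odd constants have zero body, it also shows:

> $(**)$ If the operator $T$ in part 2 is homogeneous and $T^\circ\ne0$, then $\lambda$ is even and invertible.

*Proof of part 3.* The map is injective because $\operatorname{Rel}\mathfrak B(P)=P$. The relation $P$ of any operator (6) is obtained from $P_\Phi$ by reflections, so it is contractive and Lagrangian. By $(**)$, the operator is an even invertible multiple of $\mathfrak B(P)$. ∎

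## 5. Proof of Theorem B

Put $T_1=\mathfrak B(P)^\circ$ and $T_2=\mathfrak B(Q)^\circ$. Let $y=(z,\xi)$ be the variables of the middle space, so that $V_2=V_y$.

**Step 1. If $P,Q$ are not transversal, then $T_2T_1=0$.**

Both conditions in (3) fail. Choose a nonzero homogeneous $w\in\operatorname{indef}P^\circ\cap\ker Q^\circ$. Then $wT_1=0$ and $T_2w=0$. Choose a homogeneous $w'\in V_2^\circ$ with $[w,w']=1$. We get

$$T_2T_1=T_2\,(ww'\mp w'w)\,T_1=0 .$$

**Step 2. If $P,Q$ are transversal, then $T_2T_1\neq0$.**

Suppose that $T_2T_1=0$. We show by induction on $n$ that

$$T_2\,w_1\cdots w_n\,T_1=0\qquad\text{for all homogeneous }w_1,\dots,w_n\in V_2^\circ. \tag{7}$$

By (3), we may assume that $w_1$ lies in $\operatorname{dom}Q^\circ$ or in $\operatorname{im}P^\circ$.

- In the first case, $T_2w_1=v_3T_2$ for some $v_3\in V_3^\circ$, and the induction hypothesis applies.
- In the second case, move $w_1$ to the right end. This costs only a sign and shorter products. Then $w_1T_1=T_1v_1$ for some $v_1\in V_1^\circ$, and the induction hypothesis applies again.

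This proves (7). Thus $T_2\Delta T_1=0$ for every differential operator $\Delta$ in $y$ with complex polynomial coefficients.

By construction, $T_i$ is an operator $E_i=(T_{e^{\Phi_i}})^\circ$ composed on both sides with bodies of reflections. Those bodies are the involutions $D_\theta$. The outer ones can be cancelled and the inner ones absorbed into $\Delta$. So $E_2\Delta E_1=0$ for every $\Delta$.

Take $\Delta=\prod_j(\partial_{\xi_j}\xi_j)$, the operator that sets all the $\xi_j$ to zero. With $A_1$ and $C_2$ the corresponding blocks of $\Phi_1$ and $\Phi_2$, we obtain

$$0=(E_2\Delta E_1 1)(0)=\int_{\mathbb C^r}\exp\Bigl(\tfrac12\bar zC_2\bar z^\top+\tfrac12zA_1z^\top-|z|^2\Bigr)dz .$$

Since $\|A_1\|<1$ and $\|C_2\|<1$, the exponent has negative definite real part. This contradicts (1).

**Step 3. If $P,Q$ are transversal, then $QP$ is a contractive Lagrangian relation.**

Consider the map

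$$\delta:P\oplus Q\to V_2,\qquad (v_1,v_2;\,v_2',v_3)\mapsto v_2-v_2'.$$

Its body is onto, by the first condition in (3). Number a homogeneous basis $e_1,\dots,e_m$ of $P\oplus Q$ so that the bodies of $\delta e_1,\dots,\delta e_n$ form a basis of $V_2^\circ$. By $(*)$, the vectors $\delta e_1,\dots,\delta e_n$ form a basis of $V_2$.

By subtracting combinations of $e_1,\dots,e_n$, we can therefore arrange that $\delta e_k=0$ for $k>n$, keeping each $e_k$ homogeneous. Then $e_{n+1},\dots,e_m$ form a basis of $\ker\delta$, and their bodies form a basis of $\ker(\delta^\circ)$.

The product $QP$ is the projection of $\ker\delta$ to $V_1\oplus V_3$. This projection is injective on $\ker(\delta^\circ)$, by the second condition in (3). So $QP$ has body $Q^\circ P^\circ$, and it is generated by

$$m-n=\tfrac12(\operatorname{rank}V_1+\operatorname{rank}V_3)$$

homogeneous vectors with independent bodies. It is isotropic, because $[v_1,\tilde v_1]=[v_2,\tilde v_2]=[v_3,\tilde v_3]$ for any two composable triples.

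For a bosonic composable triple in the bodies, $M(v_1)\le M(v_2)\le M(v_3)$. If exactly one of $v_1,v_3$ is zero, then the same is true of one of the pairs $(v_1,v_2)$, $(v_2,v_3)$. One of the two inequalities is then strict. Hence $QP$ is contractive.

**Step 4. Conclusion.**

Let $P,Q$ be transversal. If $(v_1,v_2)\in P$ and $(v_2,v_3)\in Q$, then

$$v_3\,\mathfrak B(Q)\mathfrak B(P)=\mathfrak B(Q)\,v_2\,\mathfrak B(P)=\mathfrak B(Q)\mathfrak B(P)\,v_1 .$$

So $QP\subset\operatorname{Rel}(\mathfrak B(Q)\mathfrak B(P))$. The product is continuous, linear and homogeneous, and its body is nonzero by Step 2. By Step 3 and $(**)$, it equals $\lambda\mathfrak B(QP)$ with $\lambda$ even and invertible. ∎

## 6. Matching the conventions of [N]

Theorems A and B contain Theorems 9.3 and 9.4 of [N]. The following remarks only translate between the two statements and are not used in the proofs.

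1. **Vectors.** We identify a vector $h$ with the operator $\hat a(h)$ of [N, §9.1]. The supercommutator is then the orthosymplectic form of [N], up to a constant factor. The body is denoted there by $\pi_\downarrow$, and $\sigma$ by $\mathsf S$.

2. **The Schwartz–Fock space.** A series $\sum c_\alpha u^\alpha$ lies in $\mathcal S_p$ exactly when $|c_\alpha|^2\alpha!$ decreases faster than every power of $|\alpha|$. The formula printed in [N, §3.9] omits the square. This is a misprint, since it would exclude every nonconstant Gaussian in one variable.

3. **Admissibility.** In [N, §5.8], the bounded Gauss–Berezin operators are identified with those satisfying Olshanski's conditions. We have made these conditions part of the definition, as the theorem requires. Continuity on $\mathcal S_p$ alone is weaker: the proof of Lemma 1 does not use $\|C\|<1$, so the kernel $e^{\bar u^2/2}$ gives a continuous functional whose relation is not contractive.

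4. **Components.** Two Lagrangian subspaces of a complex quadratic space lie in the same component exactly when their intersections with a fixed Lagrangian subspace have dimensions of equal parity [C]. The even component is the one containing the relation of the kernel $1$, for which $d=0$. So $P$ is in the even component exactly when $d(P)$ is even.

5. **Uniqueness.** In [N], uniqueness is asserted among operators $T$ for which $T\sigma^d$ is an integral operator with a kernel of parity $d$. An operator $\mathcal F_x\to\mathcal F_y$ given by absolutely convergent integrals is automatically continuous. Indeed, each functional $f\mapsto Tf(z)$ is continuous by Banach–Steinhaus, and the closed graph theorem then applies componentwise. So Theorem A(2) covers all these operators.
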